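\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{corollaryb}{Corollary B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\begin{document}

\title[Commutators with a Carter subgroup]{A short proof of a rank theorem for commutators with a Carter subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C$ be a Carter subgroup of a finite group $G$, and suppose that every set of commutators $[g,c]$, with $g\in G$ and $c\in C$, generates an $r$-generator subgroup. Acciarri, Guralnick, Khukhro, and Shumyatsky proved that the rank of $G'$ is then bounded in terms of $r$ and the ranks of the composition factors $PSL_2(q)$ with $q\equiv 7\pmod 8$. We give a simpler proof. Since Carter subgroups are abnormal, $G$ is generated by $r+1$ conjugates of $C$, and this quickly disposes of the soluble radical. For simple groups, one argument covers elements of all prime orders in all characteristics. It uses the Chevalley--Warning theorem and the pigeonhole principle, and needs neither character theory nor lists of conjugacy classes.
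\end{abstract}

\maketitle

\section{Introduction}

The (Pr\"ufer) rank of a finite group is the smallest $r\geq 1$ for which all of its subgroups are $r$-generator groups. A bound for the rank is thus a statement about all subgroups at once, and one may ask when it follows from information on a restricted family of them. C.~Acciarri, R.~Guralnick, E.~Khukhro, and P.~Shumyatsky \cite{agks1,agks2,agks3} obtained several such `local--global' results, in which the family consists of subgroups generated by certain commutators. The purpose of this paper is to give a short proof of the main theorem of \cite{agks3}. That theorem concerns Carter subgroups, that is, self-normalizing nilpotent subgroups.

As in those papers, we put $I_G(X)=\{[g,x]\mid g\in G,\ x\in X\}$, where $[g,x]=g^{-1}g^x$ and $X$ consists of elements or automorphisms of $G$. A quantity is called $(a,b,\dots)$-bounded if it has an upper bound depending on $a,b,\dots$ alone. For brevity, we call a subset of a group \emph{$r$-thin} if each of its subsets generates an $r$-generator subgroup.

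\begin{theorema}[{\cite[Theorem~B]{agks3}}]
Let $C$ be a Carter subgroup of a finite group $G$ such that $I_G(C)$ is $r$-thin. Suppose that every composition factor of $G$ of the form $PSL_2(q)$ with $q\equiv 7\pmod 8$ has rank at most $l$. Then the rank of $G'$ is $(r,l)$-bounded.
\end{theorema}

The examples in \cite[\S\,6]{agks3} show that the parameter $l$ is needed in general. Our proof also yields the two situations in which it was shown there to be redundant.

\begin{corollaryb}[{\cite[Corollaries~C and~D]{agks3}}]
Let $C$ be a Carter subgroup of a finite group $G$ such that $I_G(C)$ is $r$-thin. If $8$ does not divide $|C|$, or if $I_G(y)$ is $r$-thin for every $y\in I_G(C)$, then the rank of $G'$ is $r$-bounded.
\end{corollaryb}

Along the way we reprove the following result on simple groups, which combines \cite[Theorems~E and~F]{agks3}.

\begin{theoremc}
Let $x$ be an element of prime order in a non-abelian finite simple group $T$ such that $I_T(x)$ is $r$-thin. Then either the rank of $T$ is $r$-bounded, or $T=PSL_2(q)$ and $x$ fixes no point of the projective line, so that $|x|$ divides $(q+1)/(2,q-1)$.
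\end{theoremc}

The original proof of Theorem~A begins with soluble groups, using induction on the Fitting height and a theorem on coprime automorphisms from \cite{agks1}. (The soluble case also follows from \cite{agks2}.) Simple groups are treated by a case analysis of involutions together with E.\,P.~Vdovin's tables of Carter subgroups \cite{vdo1}. The two parts are then joined by means of a theorem of J.~Hall, M.~Liebeck, and G.~Seitz \cite{hls} on generation by conjugates. For elements of odd prime order, Theorem~C requires in \cite{agks3} a further analysis, which involves estimates for character values and character degrees.

The proof given here differs in three respects. First, abnormality of $C$ shows at once that $r+1$ conjugates of $C$ generate $G$. This reduces Theorem~A to the case of trivial soluble radical in about a page (\S\,\ref{s-rad}), with no separate soluble case and no use of \cite{agks1,agks2,hls}. Second, Theorem~C is proved by one argument for all primes (\S\,\ref{s-simple}). In particular, exceptional groups need no individual attention. Third, the congruence $q\equiv 7\pmod 8$ comes from the action of $C$ on the projective line (\S\,\ref{s-carter}), and we do not consult the tables. We do use two general theorems of Vdovin, stated as Theorem~\ref{t-vd}, which rest on his description of Carter subgroups. Like the original proof, ours depends on the classification of finite simple groups.

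Several ideas are taken from \cite{agks3}. These are the decomposition of $[N,G]$ in Lemma~\ref{l-gen}, the use of the theorems quoted in \S\,\ref{s-prel}, the plan of finding many commutators inside one unipotent subgroup, and the treatment of permuted simple factors. The way a powerful subgroup is produced in Lemma~\ref{l-pow} is a variant of an argument in \cite{ags,agks1}.

\section{Preliminaries}\label{s-prel}

Apart from the algebraic groups in \S\,\ref{s-simple}, all groups are finite, and simple groups are non-abelian. Maps act on the right. Note that $[g,x]=(x^g)^{-1}x$. Subsets and homomorphic images of $r$-thin sets are again $r$-thin.

\subsection*{Carter subgroups}
Part (a) of the next theorem is due to R.\,W.~Carter \cite{car} in the soluble case.

\begin{theorem}[Vdovin \cite{vdo1,vdo2}]\label{t-vd}\leavevmode
\begin{itemize}
\item[\rm (a)] Any two Carter subgroups of a group are conjugate.
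\item[\rm (b)] If a group has a Carter subgroup of odd order, then each of its non-abelian composition factors has the form $PSL_2(3^{2j+1})$ with $j\geq 1$.
\end{itemize}
\end{theorem}

The following consequences are well known. The first property in (a) is called abnormality, and for soluble groups it also goes back to \cite{car}.

\begin{lemma}\label{l-abn}
Let $C$ be a Carter subgroup of $G$.
\begin{itemize}
\item[\rm (a)] We have $g\in\langle C,C^g\rangle$ for all $g\in G$, and every subgroup containing $C$ is self-normalizing.
\item[\rm (b)] If $N\trianglelefteq G$, then $CN/N$ is a Carter subgroup of $G/N$.
\item[\rm (c)] We have $G'=[G,C]$ and $G=G'C$.
\item[\rm (d)] If $Z\leq Z(C)$, then $N_G(Z)=C_G(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $C$ and $C^g$ are Carter subgroups of $H=\langle C,C^g\rangle$, so $C^g=C^h$ for some $h\in H$. Hence $g\in N_G(C)h\subseteq H$. If $g$ normalizes a subgroup $K\geq C$, then $g\in H\leq K$. This proves (a). Applying it to $CN$ and to $C_G(Z)$ gives (b) and (d). Applying it to the normal subgroup $[G,C]C$ gives $G=[G,C]C$. Since $C$ is central modulo $[G,C]$, part (c) follows.
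\end{proof}

\subsection*{Automorphisms}
We need the Belyaev--Hartley theorem and Glauberman's $Z^*$-theorem only for simple groups.

\begin{theorem}\label{t-aut}
Let $T$ be a simple group.
\begin{itemize}
\item[\rm (a)] {\rm\cite[Theorem~0.11]{beha}} If $A\leq\Aut T$ is nilpotent, then $C_T(A)\ne 1$.
\item[\rm (b)] {\rm\cite{gla}} Every involution $a\in\Aut T$ commutes with some $a^g\ne a$, where $g\in T$.
\end{itemize}
\end{theorem}

\subsection*{Rank}
The rank of a group $G$ is at most the sum of the ranks of $N$ and $G/N$, for any $N\trianglelefteq G$. The rank of a nilpotent group is the largest rank of its Sylow subgroups. We also use the following standard results.

\begin{theorem}\label{t-rank}\leavevmode
\begin{itemize}
\item[\rm (a)] {\rm(Zassenhaus; see \cite[15.1.3]{rob})} A soluble linear group of degree at most $d$ has $d$-bounded derived length.
\item[\rm (b)] {\rm(Lubotzky--Mann \cite{LM})} A $d$-generator $p$-group $P$ with $P'\leq P^{p^2}$ is powerful, and therefore has rank at most $d$.
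\item[\rm (c)] {\rm(\cite[Theorem~4.2.3]{LM}; see also \cite[Theorem~1.1]{ks})} If $G/Z(G)$ has rank at most $s$, then the rank of $G'$ is $s$-bounded.
\item[\rm (d)] {\rm(Guralnick \cite{gur}, Lucchini \cite{luc})} If all Sylow subgroups of $G$ have rank at most $s$, then $G$ has rank at most $s+1$.
\end{itemize}
\end{theorem}

By (d), the rank of $GL_m(\mathbb F_p)$ is $m$-bounded: its Sylow $p$-subgroups have order less than $p^{m^2}$, and its other Sylow subgroups are monomial over $\overline{\mathbb F}_p$. Hence the rank of a simple group of Lie type over $\mathbb F_{p^e}$ is bounded in terms of $e$ and the Lie rank. Finally, the outer automorphism group of any simple group has rank at most $5$, as one sees from its description by diagonal, field, and graph automorphisms \cite[\S\,2.5]{gls}.

\section{The soluble radical}\label{s-rad}

In this section $C$ is a Carter subgroup of $G$ such that $I_G(C)$ is $r$-thin. We write $R$ for the soluble radical of $G$, and $R^{(i)}$ for the terms of its derived series. Put $d=r(r+1)$.

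\begin{lemma}\label{l-gen}
For every $N\trianglelefteq G$, the subgroup $[N,G]$ is generated by $d$ elements.
\end{lemma}

\begin{proof}
By hypothesis, $G'=[G,C]$ has $r$ generators $g_1,\dots,g_r$. Put $g_0=1$. Lemma~\ref{l-abn}(a),(c) gives
\[
G=\langle C,g_1,\dots,g_r\rangle=\langle C^{g_0},C^{g_1},\dots,C^{g_r}\rangle .
\]
Let $M$ be the product of the normal subgroups $[N,C^{g_i}]$ of $N$. Each $C^{g_i}$ normalizes $M$ and centralizes $N/M$, so $M=[N,G]$. Each of the $r+1$ factors of $M$ is conjugate to $[N,C]=\langle I_N(C)\rangle$, which has $r$ generators.
\end{proof}

\begin{lemma}\label{l-pow}
There is an $r$-bounded $t$ such that $[R^{(t)},G]$ has rank at most $d$.
\end{lemma}

\begin{proof}
A chief factor $V$ of $G$ inside $R$ either has prime order or satisfies $V=[V,G]$. By Lemma~\ref{l-gen} it has rank at most $d$. By Theorem~\ref{t-rank}(a) there is an $r$-bounded $k$ such that $K=R^{(k)}$ centralizes all these factors. Hence $K$ is nilpotent.

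Put $m=d(d+1)$ and $t=k+m$, so that $[R^{(t)},G]\leq R^{(t)}\leq\gamma_m(K)$. Let $P$ be a Sylow $p$-subgroup of the nilpotent group $[R^{(t)},G]$. It is normal in $G$, and it has $d$ generators by Lemma~\ref{l-gen}. Therefore $\bar P=P/P^{p^2}\gamma_3(P)$ has order at most $p^{2d}p^{d(d-1)}=p^m$. Being a normal section of the nilpotent group $K$, the group $\bar P$ has a $K$-central series of length at most $m$, and so is centralized by $\gamma_m(K)$. Since $P\leq\gamma_m(K)$, it follows that $\bar P$ is abelian. Thus $P'\leq P^{p^2}\gamma_3(P)$, whence $P'\leq P^{p^2}$. By Theorem~\ref{t-rank}(b), the rank of $P$ is at most $d$.
\end{proof}

\begin{proposition}\label{p-rad}
The rank of $G'$ is bounded in terms of $r$ and the rank of $G/R$.
\end{proposition}

\begin{proof}
We first note that if $V\trianglelefteq G$ and both $[V,G]$ and $(G/V)'$ have rank at most $s$, then $G'$ has $(r,s)$-bounded rank. Indeed, after factoring out $[V,G]$ we may assume that $V$ is central. Then $G'/Z(G')$ has rank at most $s$, so $G''$ has $s$-bounded rank by Theorem~\ref{t-rank}(c), while $G'/G''$ is an abelian $r$-generator group.

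Take $t$ as in Lemma~\ref{l-pow}. Apply this observation successively, for $i=0,1,\dots,t-1$, to the group $G/R^{(i+1)}$ and its abelian normal subgroup $V=R^{(i)}/R^{(i+1)}$. Each time $[V,G]$ has rank at most $d$ by Lemma~\ref{l-gen}. We obtain a bound for the rank of $(G/R^{(t)})'$. One more application, to $G$ and $V=R^{(t)}$, completes the proof.
\end{proof}

\section{Commutators in finite simple groups}\label{s-simple}

In this section we prove Theorem~C. Let $x$ be an element of prime order in a simple group $T$ such that $I_T(x)$ is $r$-thin. Finitely many groups $T$ can be disregarded, so we assume that $T$ is alternating or of Lie type. In the latter case we shall bound first the Lie rank and then the degree of the field.

\begin{lemma}\label{l-alt}
If $T=A_n$, then $n<9(r+1)(r+2)$.
\end{lemma}

\begin{proof}
Suppose that $x$ moves exactly $m$ points. Taking alternate points along each cycle, we find a set $\Delta$ with $|\Delta|\geq m/3$ and $\Delta\cap\Delta x=\varnothing$. Choose $\lfloor m/9\rfloor$ disjoint $3$-cycles $g_i$ on $\Delta$. The commutators $g_i^{-1}g_i^x$ have order $3$ and disjoint supports, so $\lfloor m/9\rfloor\leq r$.

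There are also $j=\lfloor n/m\rfloor$ conjugates $x=x_1,\dots,x_j$ of $x$ in $A_n$ with disjoint supports. The elements $x_i^{-1}x\in I_T(x)$, for $2\leq i\leq j$, generate an elementary abelian group of rank $j-1$. Hence $j\leq r+1$, and the bound follows.
\end{proof}

\begin{lemma}\label{l-class}
If $T$ is a classical group whose natural module $V$ has dimension $n$, then $n\leq 4r+9$.
\end{lemma}

\begin{proof}
We may assume that $n\geq 10$. Write $T=G/Z(G)$, where $G$ is one of $SL(V)$, $SU(V)$, $Sp(V)$, $\Omega(V)$. In the last three cases we may take the associated bilinear or hermitian form to be nondegenerate. Replace $x$ by a pre-image in $G$, which is not a scalar. We shall construct a large subspace $W$, and elements $g_u\in G$ for $u\in W$, such that the commutators $[g_u,x]$ generate a subgroup that contains no nontrivial scalars and maps onto the additive group of $W$. This will imply that $\dim W\leq r$.

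First let $G=SL(V)$. Choose a linear functional $\varphi$ such that $\varphi$ and $\psi\colon w\mapsto\varphi(wx^{-1})$ are linearly independent, and a vector $y$ with $\varphi(y)=1$ and $\psi(y)=0$. Put $X=\ker\varphi\cap\ker\psi$ and $W=X\cap Xx^{-1}$, so that $\dim W\geq n-4$. For $u\in W$, let $g_u$ be the map $w\mapsto w+\varphi(w)u$. Then $g_u^x$ is the map $w\mapsto w+\psi(w)ux$. Both act trivially on $X$ and on $V/X$, and $[g_u,x]$ is given by
\begin{equation}\label{e-comm}
w\mapsto w-\varphi(w)u+\psi(w)ux .
\end{equation}
The map \eqref{e-comm} depends additively on $u$ and sends $y$ to $y-u$. So the commutators form a group of unipotent elements isomorphic to $W$, and $n-4\leq r$.

In the other cases let $(\ ,\ )$ be the form on $V$. It is linear in the first argument and satisfies $(a,b)=\varepsilon\overline{(b,a)}$, where $\varepsilon=\pm1$ and the bar is trivial unless $G$ is unitary. Since $T$ acts faithfully on the singular $1$-spaces, there is a singular vector $v$ such that $v$ and $vx$ are linearly independent. Choose $y$ with $(y,v)=1$ and $(y,vx)=0$. Let $W$ be a subspace that is maximal subject to the condition that
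\[
X=W+Wx\quad\text{is totally singular and orthogonal to }v,\ vx,\ y .
\]
Put $k=\dim W$. We claim that $n\leq 4k+9$. The space $W$ lies in the orthogonal complement of
\[
\langle v,\,vx,\,vx^{-1},\,y,\,yx^{-1}\rangle+W+Wx+Wx^{-1}.
\]
Let $V_0$ be a direct complement to $W$ in this orthogonal complement, so that $\dim V_0\geq n-5-4k$. For $u\in V_0$, the conditions that $u$ is singular and $(u,ux)=0$ amount to at most two homogeneous quadratic equations in $\dim V_0$ variables. In the unitary case they amount to three such equations in $2\dim V_0$ variables over the fixed field of the bar. If $\dim V_0\geq 5$, then the number of variables exceeds the sum of the degrees, and the Chevalley--Warning theorem provides a solution $u\ne 0$. But then $W+\langle u\rangle$ contradicts the maximality of $W$. This proves the claim.

We may now assume that $W\neq 0$. For $u\in W$, the map
\[
g_u\colon w\mapsto w+(w,v)u-\varepsilon(w,u)v
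\]
is a unipotent isometry, and it belongs to $G$. (For orthogonal groups it is a Siegel transformation; see \cite[Chapter~11]{tay}.) Its conjugate $g_u^x$ is given by the same formula with $ux,vx$ in place of $u,v$. Put $\varphi=(\,\cdot\,,v)$ and $\psi=(\,\cdot\,,vx)$. These functionals vanish on $X$. On the subspace $X^\perp$, which contains $X$ and $y$, the elements $g_u$ and $g_u^x$ act as $w\mapsto w+\varphi(w)u$ and $w\mapsto w+\psi(w)ux$. Hence $[g_u,x]$ acts on $X^\perp$ by \eqref{e-comm}. As before, the subgroup generated by these commutators induces on $X^\perp$ a group isomorphic to $W$. It fixes $X$ pointwise, so it contains no nontrivial scalars. Thus $k\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By Lemmas~\ref{l-alt} and~\ref{l-class} we may assume that $T=G/Z(G)$ and $G=\mathbf G^F$. Here $\mathbf G$ is a simply connected simple algebraic group in characteristic $p$ whose Lie rank $k$ is $r$-bounded, and $F$ is a Steinberg endomorphism. Let $q=p^e$ be the common absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus; for the Suzuki and Ree groups, $e$ is half an integer. We may assume that $q\geq 2$, and it remains to bound $e$. We use the following standard facts; see \cite[Parts~II and~III]{mt} and \cite[\S\S\,2.6, 3.1]{gls}.
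\begin{itemize}
\item[(i)] A Sylow $p$-subgroup $U$ of $G$ has order $q^N$, where $N$ is the number of positive roots. An $F$-stable torus $\mathbf S\leq\mathbf G$ of dimension $j$ satisfies $(q-1)^j\leq|\mathbf S^F|\leq(q+1)^j$.
\item[(ii)] If $g\in G$ is semisimple, then $C_{\mathbf G}(g)$ is connected and reductive. In particular, it is a maximal torus if $p$ does not divide $|C_G(g)|$.
\item[(iii)] (Borel--Tits) The normalizer of a nontrivial $p$-subgroup of $G$ lies in a proper $F$-stable parabolic subgroup. If $\mathbf P$ is such a subgroup and $\mathbf Q$ is its unipotent radical, then $C_G(\mathbf Q^F)\leq Z(G)\mathbf Q^F$.
\end{itemize}
Replace $x$ by a pre-image in $G$ that is either unipotent or semisimple. Our aim is to find a $p$-subgroup of $G$ containing at least $cq$ elements of $I_G(x)$, where $c>0$ depends only on $k$.

\medskip
\noindent\textbf{Case 1: $x$ lies in no proper $F$-stable parabolic subgroup.}
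If $\mathbf G$ has type $A_1$, this is the exception allowed in the theorem. Otherwise $N>k$. By (iii), $x$ is semisimple and $C_G(x)$ is a $p'$-group, so $|C_G(x)|\leq(q+1)^k$ by (i) and (ii). By the pigeonhole principle, some left coset of $U$ contains at least
\[
\frac{|x^G|}{|G:U|}=\frac{|U|}{|C_G(x)|}\geq\frac{q^{k+1}}{(q+1)^k}\geq 2^{-k}q
\]
conjugates of $x$. After replacing $U$ by a conjugate, we may assume that this coset is $xU$. For every $x^g\in xU$ we have $[g,x]=(x^g)^{-1}x\in U$, and different conjugates give different commutators.

\medskip
\noindent\textbf{Case 2: $x$ lies in a proper $F$-stable parabolic subgroup $\mathbf P$.}
Let $\mathbf Q$ be the unipotent radical of $\mathbf P$, and let $\mathbf S$ be an $F$-stable maximal torus of $\mathbf P$. Any $u\in\mathbf Q^F\setminus\{1\}$ is uniquely a product, in a fixed order, of root elements relative to $\mathbf S$. Hence $C_{\mathbf S}(u)$ is the intersection of the kernels of a nonempty set of roots. It therefore has dimension less than $k$, and the number of its components is at most some $b$ depending only on $k$. By (i), the number of $\mathbf S^F$-conjugates of $u$ is at least
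\[
\frac{(q-1)^k}{b\,(q+1)^{k-1}}\geq\frac{q}{3^kb}.
\]
If $x$ is unipotent, take for $\mathbf P$ a Borel subgroup and put $u=x$. Then the commutators $(x^s)^{-1}x$, for $s\in\mathbf S^F$, lie in $\mathbf Q^F$. If $x$ is semisimple, choose $\mathbf S$ to contain $x$. By (iii) there is $g\in\mathbf Q^F$ with $u=[g,x]\ne1$, and then $u^s=[g^s,x]\in\mathbf Q^F$ for all $s\in\mathbf S^F$. Either way, $\mathbf Q^F$ contains at least $q/(3^kb)$ elements of $I_G(x)$.

\medskip
In both cases the commutators found generate a $p$-subgroup $H$ of order at least $cq$. Since $H\cap Z(G)=1$, the group $H$ has $r$ generators. It is isomorphic to a unitriangular group of $k$-bounded degree $m$ in characteristic $p$, so its class is less than $m$ and its exponent divides $p^m$. Hence $|H|\leq p^f$ for some $r$-bounded $f$. The inequality $cp^e\leq p^f$ now bounds $e$ in terms of $r$.
\end{proof}

For $PSL_2(q)$ we shall also need to deal with outer automorphisms. Recall that $\Aut PSL_2(q)=P\Gamma L_2(q)$ acts on the projective line.

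\begin{lemma}\label{l-line}
Let $T=PSL_2(q)$ be simple, where $q=p^e$. If a nontrivial $a\in\Aut T$ fixes a point of the projective line and $I_T(a)$ is $r$-thin, then $e\leq 2r$.
\end{lemma}

\begin{proof}
We may assume that $q\geq 7$ and that $a$ fixes $\infty$. Then $a$ has the form $\xi\mapsto\alpha\xi^\sigma+\beta$, and it acts on the group of translations $U\cong(\mathbb F_q,+)$ by $\lambda\mapsto\alpha\lambda^\sigma$. If this action is nontrivial, then it has at most $\sqrt q$ fixed points, so $|I_U(a)|\geq\sqrt q$. If it is trivial, then $a\in U$, and the diagonal subgroup of $T$ produces at least $(q-1)/2\geq\sqrt q$ commutators in $U$. On the other hand, an $r$-thin subset of $U$ has at most $p^r$ elements.
\end{proof}

\section{Carter subgroups}\label{s-carter}

We first consider almost simple groups, then groups with trivial soluble radical.

\begin{lemma}\label{l-almost}
Let $T$ be a simple group, and let $A\leq\Aut T$ be a Carter subgroup of $TA$ such that $I_T(A)$ is $r$-thin. Then
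\begin{itemize}
\item[\rm (a)] $I_T(A)$ contains an element of order $2$ or $3$;
\item[\rm (b)] either the rank of $T$ is $r$-bounded, or $T=PSL_2(q)$ with $q\equiv7\pmod 8$ and $A$ contains a Sylow $2$-subgroup of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{t-aut}(a) there is $z\in C_T(A)$ of prime order. As $A$ is self-normalizing, $z\in Z(A)$. By Lemma~\ref{l-abn}(d), if $z$ is conjugate in $T$ to its inverse, then $z$ is an involution. Recall that every semisimple element of $PSL_2(q)$ is conjugate to its inverse.

(a) If $A$ contains an involution $a$, then Theorem~\ref{t-aut}(b) provides an involution $a^ga=[g,a]\in I_T(A)$. Otherwise $T=PSL_2(3^{2j+1})$ by Theorem~\ref{t-vd}(b), and $z$ is not an involution, so $z$ is unipotent. Take $g$ in the Borel subgroup containing $z$ such that $[g,z]\ne 1$. This commutator has order $3$.

(b) By Theorem~C we may assume that $T=PSL_2(q)$ and that $|z|$ divides $(q+1)/(2,q-1)$. Then $z$ is semisimple, hence an involution, and so $q\equiv3\pmod4$. We may also assume that $q=p^e$ with $e>2r$. By Lemma~\ref{l-line}, $A$ then acts semiregularly on the projective line, so $|A|$ divides $q+1$.

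Let $H=C_{TA}(z)$. A pre-image of $z$ in $GL_2(q)$ generates, over $\mathbb F_q$, a field of matrices of order $q^2$. This field is normalized by the pre-image of $H$ in $\Gamma L_2(q)$. Thus $H$ is a section of the metacyclic group $\Gamma L_1(q^2)$, and therefore has a normal $2$-complement $K$. The image of $A$ in the $2$-group $H/K$ is self-normalizing by Lemma~\ref{l-abn}(b), so $H=KA$. Hence $A$ contains a Sylow $2$-subgroup $D$ of the normal subgroup $H\cap T$ of $H$. Since $H\cap T$ is dihedral of order $q+1$, the group $D$ is a Sylow $2$-subgroup of $T$. Since $|A|$ divides $q+1$, it is also the Sylow $2$-subgroup of $A$.

If $q\equiv 3\pmod 8$, then $|D|=4$, so $D\leq Z(A)$. Lemma~\ref{l-abn}(d) gives $N_T(D)=C_T(D)$, which is impossible in a simple group by Burnside's transfer theorem. Therefore $q\equiv7\pmod8$.
\end{proof}

\begin{proposition}\label{p-semi}
Under the hypotheses of Theorem~A, if the soluble radical of $G$ is trivial, then the rank of $G$ is $(r,l)$-bounded.
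\end{proposition}

\begin{proof}
The socle of $G$ is a direct product of simple groups $T_1,\dots,T_n$, which are permuted by $C$.

Suppose first that $C$ normalizes $T_i$. By Lemma~\ref{l-abn}(b), the image $A$ of $C$ in $\Aut T_i$ is a Carter subgroup of $T_iA$. By Lemma~\ref{l-almost}, the rank of $T_i$ is $(r,l)$-bounded, and $T_i$ contains an element of $I_G(C)$ of order $2$ or $3$. Such elements in different factors commute and are independent, so at most $2r$ of the factors are normalized by $C$.

Suppose next that $T_i^c\ne T_i$ for some $c\in C$. For any $H\leq T_i$, the $r$-generator subgroup $\langle h^{-1}h^c\mid h\in H\rangle$ of $T_i\times T_i^c$ projects onto $H$. So $T_i$ has rank at most $r$. Let the $C$-orbit of $T_i$ have length $j\geq 2$, and take an involution $a\in T_i$. The commutators $aa^c$, with one $c\in C$ for each of the other factors in the orbit, generate an elementary abelian $2$-group of rank $j-1\geq j/2$. Taking all these orbits together, we see that at most $2r$ factors are not normalized by $C$.

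Thus $n\leq 4r$, and every $T_i$ has $(r,l)$-bounded rank. The normal subgroup $\bigcap_iN_G(T_i)$ has index at most $n!$ and embeds in $\prod_i\Aut T_i$. Since the rank of $\Aut T_i$ exceeds that of $T_i$ by at most $5$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $R$ be the soluble radical of $G$. By Lemma~\ref{l-abn}(b), the hypotheses pass to $G/R$, which has $(r,l)$-bounded rank by Proposition~\ref{p-semi}. Now apply Proposition~\ref{p-rad}.
\end{proof}

\begin{proof}[Proof of Corollary~B]
Both additional hypotheses pass to $G/R$. The parameter $l$ entered the proof of Theorem~A only through the second alternative of Lemma~\ref{l-almost}(b), and this cannot occur if $8$ does not divide $|C|$. Suppose that it occurs, with $T=PSL_2(q)$ and $q=p^e$, and that $I_T(y)$ is $r$-thin for all $y\in I_T(A)$. An involution $z\in A\cap T$ interchanges two points of the projective line and inverts their pointwise stabilizer in $T$, which is cyclic of odd order $(q-1)/2$. For $g\ne1$ in this stabilizer, $y=[g,z]=g^{-2}$ is nontrivial and fixes a point. By Lemma~\ref{l-line} we have $e\leq 2r$, so the rank of $T$ is $r$-bounded in this case too.
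\end{proof}

\end{document}
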